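# Stable equivalence of monomial algebras, and a counterexample to a question of Martínez-Villa

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Xing proved that a quadratic monomial algebra is determined by its stable module category, up to node deletion and semisimple blocks. We classify all monomial algebras up to stable equivalence, and we determine exactly which of them are stably equivalent only to monomial algebras. In particular, Martínez-Villa's isomorphism question for selfinjective-free algebras has a positive answer whenever one of the algebras is monomial. We then show that the general answer is negative over every algebraically closed field.

## 1. Introduction

The field $k$ is algebraically closed. Algebras are finite-dimensional and basic, and modules are finite-dimensional right modules. Paths compose from left to right and maps from right to left. We write $P_i=e_iA$, $I_i=D(Ae_i)$ and $S_i$ for the projective, injective and simple modules at a vertex $i$. A *stable equivalence* is a $k$-linear equivalence $\underline{\mathrm{mod}}\,A\to\underline{\mathrm{mod}}\,B$.

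An algebra is *monomial* if it is isomorphic to $kQ/\mathfrak a$ with $\mathfrak a$ admissible and generated by paths. We write $\mathrm{Nak}(n,\ell)$ for the path algebra of the oriented $n$-cycle modulo the paths of length $\ell+1$.

A *node* is a vertex that is neither a source nor a sink and through which all paths of length two vanish. An algebra is *reduced* if it has no nodes and no semisimple blocks. Splitting each node of $A$ into a source and a sink, and discarding semisimple blocks, gives a reduced algebra $\widehat A$ stably equivalent to $A$ [MV1, Theorem 2.10].

Up to semisimple blocks, $A$ is recovered from $\widehat A$ by gluing sources to sinks and killing the new paths of length two. Complete sets of primitive orthogonal idempotents are conjugate, so this gluing can be done in any presentation of $\widehat A$. Hence $A$ is monomial if and only if $\widehat A$ is. The same holds for having monomial relations of length at most $d$, where $d\ge2$.

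A set $\Phi$ of vertices is *$\nu$-stable* if $\bigoplus_{i\in\Phi}P_i\cong\bigoplus_{i\in\Phi}I_i$. The members of the largest such set, and their simple modules, are called *Frobenius*. If $e$ is the sum of their idempotents, then $eAe$ is the *Frobenius part* of $A$. It is selfinjective. A reduced algebra is *selfinjective-free* if its Frobenius part is zero.

### Previous results

Martínez-Villa [MV2, Section 3] proved that stably equivalent reduced selfinjective-free algebras have the same quiver and Cartan matrix. He asked whether they must be isomorphic.

Chen and Xing [CX, Theorem 1.2] proved that if $A$ is quadratic monomial and $B$ is stably equivalent to $A$, then $\widehat A\cong\widehat B$. Thus quadratic monomial algebras are closed under stable equivalence, and the question has a positive answer for them. To my knowledge, this is the strongest previous result in this direction. The algebras stably equivalent to $\mathrm{Nak}(n,\ell)$ were classified by Gabriel and Riedtmann [GR].

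### New results

**Theorem A.** *Let $A$ be any monomial algebra.*

1. *A monomial algebra $B$ is stably equivalent to $A$ if and only if $\widehat B\cong\widehat A$.*
2. *The following are equivalent.*
   - *(a) Every algebra stably equivalent to $A$ is monomial.*
   - *(b) Every algebra $B$ stably equivalent to $A$ satisfies $\widehat B\cong\widehat A$.*
   - *(c) Each block of $\widehat A$ either has a Frobenius part (possibly zero) with radical square zero, or is $\mathrm{Nak}(n,\ell)$ with $\ell=2$ or $\gcd(n,\ell)=1$.*

*In particular, Martínez-Villa's question has a positive answer whenever one of the two algebras is monomial.*

The selfinjective case of Theorem A is covered by [GR]; we include a short proof for completeness.

**Corollary B.** *The conditions of Theorem A(2) hold if the quiver of $A$ has no oriented cycles, or if the relations of $A$ have length at most three. For $d\ge 2$, the class of monomial algebras with relations of length at most $d$ is closed under stable equivalence if and only if $d\le3$.*

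The case $d=2$ is the theorem of Chen and Xing, which we do not use. Our last result shows that the monomial hypothesis cannot be dropped.

**Theorem C.** *Over every algebraically closed field there are two reduced algebras of dimension $68$, each with two simple modules and no nonzero projective-injective module, that are stably equivalent but not isomorphic. There is no stable equivalence of Morita type between them.*

## 2. Stable equivalences of reduced algebras

In this section $A$ and $B$ are reduced and $F:\underline{\mathrm{mod}}\,A\to\underline{\mathrm{mod}}\,B$ is an equivalence. Then $G=\tau F\tau^{-1}$ is an equivalence $\overline{\mathrm{mod}}\,A\to\overline{\mathrm{mod}}\,B$ of the categories modulo injectives. The Auslander–Reiten formula gives an isomorphism, natural in both variables,

$$\operatorname{Ext}^1_A(X,Y)\cong\operatorname{Ext}^1_B(FX,GY).\tag{1}$$

We use two results of Auslander–Reiten and Martínez-Villa. See [AR, Section 3] and [MV2, Propositions 1.4, 1.5 and Theorem 1.7], or the account in [XZ, Section 3.1].

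**(F1)** The functors $F$ and $G$ agree up to isomorphism on indecomposables that are neither projective nor injective. The functor $F$ matches the nonprojective indecomposable injectives of the two algebras, and $G$ matches the noninjective indecomposable projectives.

Together they therefore define a bijection $X\mapsto X'$ on the isomorphism classes of indecomposables that are not projective-injective. It commutes with $\tau$. Extend it additively, putting $X'=0$ for projective-injective $X$.

**(F2)** For every exact sequence $0\to X\to Y\to Z\to0$ there is an exact sequence $0\to X'\to Y'\oplus\Pi\to Z'\to0$ with $\Pi$ projective-injective.

The references state (F2) for sequences without split summands. The general case follows by adding a split sequence. We also use two elementary facts.

**(E1)** If $S$ is simple and $X$ has no projective summand, then $\underline{\operatorname{Hom}}(X,S)=\operatorname{Hom}(X,S)$. The dual statement also holds.

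**(E2)** A map between modules without injective summands is an isomorphism if it becomes one in $\overline{\mathrm{mod}}$.

Write $\iota_M:\operatorname{rad}M\to M$ for the inclusion. The notation $G\iota_M\cong\iota_N$ means that these are isomorphic as morphisms in $\overline{\mathrm{mod}}\,B$. The next lemma is essentially due to Martínez-Villa [MV2].

**Lemma 2.1.**

1. *If $P$ is indecomposable, projective and noninjective, then $G\iota_P\cong\iota_{P'}$ and $(\operatorname{top}P)'\cong\operatorname{top}P'$. Dually, $(\operatorname{soc}I)'\cong\operatorname{soc}I'$ if $I$ is indecomposable, injective and nonprojective.*
2. *Let $P$ and $\tilde P$ be indecomposable projective-injective modules over $A$ and $B$. Then the conditions $(\operatorname{top}P)'\cong\operatorname{top}\tilde P$, $(\operatorname{rad}P)'\cong\operatorname{rad}\tilde P$ and $(\operatorname{soc}P)'\cong\operatorname{soc}\tilde P$ are equivalent.*
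3. *The map $S\mapsto S'$ is a bijection between the non-Frobenius simples of $A$ and of $B$.*
4. *If $S'$ is simple for every simple $S$, then $S\mapsto S'$ is a bijection on simples.*
5. *The functor $F$ restricts to stable equivalences between the blocks of $A$ and those of $B$. Selfinjective blocks correspond to selfinjective blocks.*

In the situation of (4) we say that $F$ *preserves simples*.

*Proof.* (1) Every map from an injective module to $P$ lands in $\operatorname{rad}P$. So $\iota_P$ identifies $\overline{\operatorname{Hom}}(-,\operatorname{rad}P)$ with the radical of the functor $\overline{\operatorname{Hom}}(-,P)$. Hence $G\iota_P\cong\iota_{P'}$. In particular, $P$ is simple if and only if $P'$ is. If they are not simple, apply formula (1) and Yoneda's lemma to

$$\underline{\operatorname{Hom}}(-,\operatorname{top}P)\cong\ker\operatorname{Ext}^1(-,\iota_P).$$

(2) An exact sequence $0\to X\to\Pi\to Z\to0$ with $\Pi$ projective-injective gives

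$$\operatorname{Ext}^1(Z,-)\cong\overline{\operatorname{Hom}}(X,-),\qquad \operatorname{Ext}^1(-,X)\cong\underline{\operatorname{Hom}}(-,Z).\tag{2}$$

So its end terms determine each other, compatibly with formula (1). Apply this to $X=\operatorname{rad}P$ and $X=\operatorname{soc}P$, and use $\tau(P/\operatorname{soc}P)\cong\operatorname{rad}P$.

(3) For a non-Frobenius vertex $i$ there are vertices $i=i_0,\dots,i_r$ with $P_{i_s}\cong I_{i_{s+1}}$ for $s<r$ and with $P_{i_r}$ noninjective. By part (1), $S_{i_r}'$ is a non-Frobenius simple.

Suppose that $S'_{i_{s+1}}$ is a non-Frobenius simple. Its injective envelope $\tilde P$ is projective, by part (1) applied to $F^{-1}$. By part (2), $S'_{i_s}\cong\operatorname{top}\tilde P$. This simple is non-Frobenius because $\operatorname{soc}\tilde P$ is. By induction, $S_i'$ is a non-Frobenius simple. The same argument applies to $F^{-1}$.

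(4) Let $X'$ be a simple $B$-module. If it is projective, part (3) applies. Otherwise $X$ has a nonzero stable map to a simple $S$, by (E1). Then $X'$ has a nonzero map to $S'$, so $X'\cong S'$.

(5) Take the indecomposables that are not projective-injective, and join two of them if $\operatorname{Ext}^1$ between them is nonzero in either direction. Each is joined to a simple module, so the components of this graph correspond to the blocks. The graph is preserved by formula (1). A block is selfinjective exactly when its component contains no projective module. ∎

**Lemma 2.2.** *Suppose that $F$ preserves simples. If $M$ is noninjective with simple top $S$, then $\operatorname{top}M'\cong S'$ and $G\iota_M\cong\iota_{M'}$.*

*Proof.* By Lemma 2.1(1) we may assume that $M$ is not projective, and we may clearly assume that it is not simple. By (E1), $M'$ has top $S'$, and $F$ sends the projection $\pi:M\to S$ to the class of a surjection $\pi':M'\to S'$. Consider the exact sequence of functors

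$$\overline{\operatorname{Hom}}(M,-)\to\overline{\operatorname{Hom}}(\operatorname{rad}M,-)\to\ker\operatorname{Ext}^1(\pi,-)\to0.$$

The map $\iota_M$ is nonzero in $\overline{\mathrm{mod}}\,A$. Otherwise it would extend to an endomorphism of $M$ factoring through an injective. That endomorphism would be nilpotent and would fix $\operatorname{rad}M\neq0$ pointwise, which is impossible.

Since $\iota_M$ is also a radical map and $M$ is indecomposable, the sequence is a minimal projective presentation. The same holds for $M'$. By formula (1), the two functors being presented correspond under $G$. Uniqueness of minimal presentations gives $G\iota_M\cong\iota_{M'}$. ∎

## 3. Recovering a monomial algebra

**Theorem 3.1.** *Let $A=kQ/\mathfrak a$ be reduced and monomial, and let $B$ be reduced. If some stable equivalence $F$ between them preserves simples, then $A\cong B$.*

*Proof.* Choose a complete set of primitive orthogonal idempotents $f_i$ of $B$ with $\operatorname{top}f_iB\cong S_i'$. For a path $p$, put $M_p=pA$. If $p\ne0$, then $M_p$ has top $S_{t(p)}$, and

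$$\operatorname{rad}M_p=\bigoplus_b M_{pb},$$

where $b$ runs over the arrows starting at $t(p)$. If $p\neq 0$ has positive length, then $M_p$ is a proper submodule of an indecomposable module, so it is not injective. We transport these modules to $B$, and then transport the multiplication maps between them.

**Step 1: the submodules.** We construct submodules $N_p\subseteq f_{s(p)}B$ and isomorphisms $\phi_p:GM_p\to N_p$ in $\overline{\mathrm{mod}}\,B$ such that:

- $N_{e_i}=f_iB$, and $N_p=0$ if $p=0$ in $A$;
- if $p\neq0$, then $\operatorname{top}N_p\cong S'_{t(p)}$ and $\operatorname{rad}N_p=\bigoplus_bN_{pb}$;
- the maps $\phi_p$ identify the image under $G$ of each inclusion $M_{pb}\subseteq M_p$ with the inclusion $N_{pb}\subseteq N_p$.

If $P_i$ is noninjective, then $f_iB\cong P_i'$. If $P_i$ is injective, then so is $f_iB$, and $(\operatorname{rad}P_i)'\cong\operatorname{rad}f_iB$. Both statements follow from Lemma 2.1(1),(2). In either case we can choose $\phi_{e_i}$.

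Suppose that $N_p$ and $\phi_p$ are defined, with $N_p\cong M_p'$ unless $M_p$ is injective. There is an isomorphism $G\iota_{M_p}\cong\iota_{N_p}$, by Lemma 2.2 or, in the injective case, by the preceding paragraph. Every automorphism of $N_p$ in $\overline{\mathrm{mod}}\,B$ lifts to a module automorphism, which preserves the radical. So we may assume that the component of this isomorphism on the targets is $\phi_p$.

By (E2), its component on the sources is represented by a module isomorphism $\bigoplus_bM'_{pb}\to\operatorname{rad}N_p$. Let $N_{pb}$ be the image of $M'_{pb}$, and let $\phi_{pb}$ be the induced map. Lemma 2.2 gives the top of $N_{pb}$. This completes the induction. From now on we identify $GM_p$ with $N_p$.

**Step 2: multiplication by an arrow.** Fix an arrow $a:i\to j$. For a path $p$ starting at $j$, let $\lambda_p:M_p\to M_{ap}$ be left multiplication by $a$. We construct *surjective* homomorphisms $\mu_p:N_p\to N_{ap}$ that represent $G\lambda_p$ and satisfy

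$$\mu_p|_{N_{pb}}=\mu_{pb}\quad\text{for all }b$$

as module maps. We use descending induction on the length of $p$.

If $ap=0$, take $\mu_p=0$.

Suppose that $M_{ap}$ is simple. Then $\lambda_p$ spans $\operatorname{Hom}(M_p,M_{ap})$, so $G\lambda_p$ spans $\overline{\operatorname{Hom}}(N_p,N_{ap})$. This space is a quotient of the one-dimensional space $\operatorname{Hom}(N_p,N_{ap})$. Hence $G\lambda_p$ has a nonzero representative $\mu_p$, even when $G\lambda_p=0$. It is surjective and vanishes on the radical, as required.

In the remaining case, take any representative $\mu$ of $G\lambda_p$. Since $\lambda_p$ restricts to $\bigoplus_b\lambda_{pb}$, the difference

$$\mu|_{\operatorname{rad}N_p}-\bigoplus_b\mu_{pb}:\ \operatorname{rad}N_p\to N_{ap}$$

factors through an injective module. It therefore extends to a map $N_p\to N_{ap}$ factoring through the same injective. Subtract this extension from $\mu$ to obtain $\mu_p$. Then

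$$\mu_p(\operatorname{rad}N_p)=\operatorname{rad}N_{ap}\ne\operatorname{rad}^2N_{ap}.$$

So the image of $\mu_p$ is not contained in $\operatorname{rad}N_{ap}$, and $\mu_p$ is surjective.

**Step 3: the isomorphism.** The map $\mu_{e_j}:f_jB\to N_a\subseteq f_iB$ is left multiplication by an element $x_a\in f_iBf_j$. By Step 2, $x_aN_p=N_{ap}$ for all $p$ starting at $j$.

Define $kQ\to B$ by $e_i\mapsto f_i$ and $a\mapsto x_a$, and let $x_p$ be the image of a path $p$. By induction on length, $x_pB=N_p$. Thus $x_p=0$ for $p\in\mathfrak a$, and we obtain a homomorphism $A\to B$. For $p\notin\mathfrak a$ we have $x_p\neq0$ and

$$N_p=kx_p\oplus\bigoplus_bN_{pb}.$$

So the elements $x_p$ with $p\notin\mathfrak a$ form a basis of $B$, and the homomorphism is an isomorphism. ∎

## 4. Proof of Theorem A and Corollary B

### 4.1. $\nu$-stable sets in monomial algebras

Call a module over a selfinjective algebra *long* if each of its indecomposable summands is projective or is the radical of an indecomposable projective.

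**Lemma 4.1.** *Let $A=kQ/\mathfrak a$ be monomial without semisimple blocks. Let $\Phi$ be $\nu$-stable, and put $e=\sum_{i\in\Phi}e_i$ and $\Gamma=eAe$.*

1. *$\Gamma$ is a product of algebras $\mathrm{Nak}(n,\ell)$ with $\ell\ge1$.*
2. *For every projective $A$-module $P$, the $\Gamma$-module $Pe$ is long.*
3. *Let $\Gamma_1\cong\mathrm{Nak}(n,\ell)$ be a block of $\Gamma$ that is not a block of $A$. Then, for some $v\notin\Phi$, the radical of an indecomposable projective $\Gamma_1$-module is a summand of $P_ve$.*
4. *If $\ell\ge2$ in (3), then $\mathfrak a$ is not generated by paths of length at most three.*

*Proof.* (1) There is a permutation $\pi$ of $\Phi$ with $P_i\cong I_{\pi(i)}$. Since $P_i$ has simple socle, the nonzero paths starting at $i$ are the initial subpaths of a single path $w_i$. This path has positive length and ends at $\pi(i)$. Comparing dimensions, the nonzero paths ending at $\pi(i)$ are the terminal subpaths of $w_i$.

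Thus $e_i\Gamma\cong D(\Gamma e_{\pi(i)})$ is uniserial, injective and not simple, which proves (1). The arrows of $\Gamma$ are the paths $q_i$, where $q_i$ is the shortest nontrivial initial subpath of $w_i$ ending in $\Phi$.

(2) For $v\in\Phi$ the module $P_ve$ is projective. For $v\notin\Phi$ we have $P_ve=\bigoplus_q q\Gamma$, where $q$ runs over the nonzero paths from $v$ to $\Phi$ that meet $\Phi$ only at their endpoint.

Such a path $q$, ending at $j$, is a terminal subpath of some $q_i$. So there are surjections

$$e_j\Gamma\to q\Gamma\to q_i\Gamma=\operatorname{rad}e_i\Gamma.$$

The first is not injective: $qw_j=0$, because this path ends at $\pi(j)$ and is longer than $w_j$. The lengths of the outer terms differ by one. Hence $q\Gamma\cong\operatorname{rad}e_i\Gamma$.

(3) Each vertex of $\Phi$ has exactly one incoming and one outgoing arrow in $Q$. If all the paths $q_i$ in $\Gamma_1$ were arrows of $Q$, then $\Gamma_1$ would be a block of $A$. So one of them has an interior vertex $v$, and the proof of (2) applies to $v$.

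(4) Choose $q_j$ in $\Gamma_1$ of length at least two, and let $q_i$ end at $j$. Write $w_i=q_iy$, so that $w_j=yq_{\pi(i)}$. Since $\ell\ge2$, the path $y$ begins with $q_j$. Let $b$ be the first arrow of $q_{\pi(i)}$. Then $q_iy\ne0$ and $yb\ne0$, but $q_iyb=0$. So every relation contained in $q_iyb$ contains $y$ and an arrow on each side of it. Its length is at least four. ∎

### 4.2. When simples are preserved

Return to the setting of Section 2. Let $\Gamma=eAe$ and $\Delta=fBf$ be the Frobenius parts. We recall Martínez-Villa's induced equivalence between their stable categories [MV2].

Let $\mathcal X_A$ be the category of $A$-modules whose top and socle contain only Frobenius simples. The functor $X\mapsto Xe$ is an equivalence $\mathcal X_A\to\mathrm{mod}\,\Gamma$. Its inverse is the usual intermediate extension

$$U\mapsto\operatorname{im}\bigl(U\otimes_\Gamma eA\to\operatorname{Hom}_\Gamma(Ae,U)\bigr).$$

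It matches Frobenius simples with simples, and $\operatorname{add}eA$ with projectives. Projective covers of objects of $\mathcal X_A$ lie in $\operatorname{add}eA$. So the image of $\mathcal X_A$ in $\underline{\mathrm{mod}}\,A$ is equivalent to $\underline{\mathrm{mod}}\,\Gamma$.

The indecomposables of $\mathcal X_A$ outside $\operatorname{add}eA$ are neither projective nor injective. By (E1) and Lemma 2.1(3), the map $X\mapsto X'$ matches them with the corresponding objects of $\mathcal X_B$. Thus $F$ induces an equivalence

$$F_0:\underline{\mathrm{mod}}\,\Gamma\to\underline{\mathrm{mod}}\,\Delta,\qquad Xe\mapsto X'f\quad(X\in\mathcal X_A).$$

If $F_0$ sends simples to simples, then $F$ preserves simples.

**Proposition 4.2.** *The equivalence $F$ preserves simples in each of the following cases.*

1. *$\operatorname{rad}^2\Gamma=0$.*
2. *$A$ and $B$ are both monomial, and $A$ has no selfinjective block.*

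*Proof.* (1) All nonprojective indecomposable $\Gamma$-modules are simple. So $F^{-1}$ preserves simples, and Lemma 2.1(4) applies.

(2) Let $P$ be a projective $A$-module. Let $C$ be the quotient of $PeA$ by its largest submodule annihilated by $e$. Then $C\in\mathcal X_A$ and $Ce\cong Pe$.

One passes from $P$ to $C$ in finitely many steps $Y\rightsquigarrow Y_1$. In each step, $Y_1$ is a submodule of $Y$ with non-Frobenius simple quotient, or a quotient of $Y$ by a non-Frobenius simple submodule. By (F2) and Lemma 2.1(3), each step gives

$$Y_1'f\cong Y'f\oplus\Pi f$$

with $\Pi$ projective. Since $P'$ is projective, Lemma 4.1(2) for $B$ shows that $C'f$ is long. By Lemma 4.1(3), each block of $\Gamma$ therefore has an indecomposable projective whose radical is sent by $F_0$ to the radical of an indecomposable projective.

The simples in blocks with $\ell=1$ are exactly the indecomposable objects of the stable category having no nonzero maps to or from other indecomposables. So $F_0$ matches these simples. It also restricts to a stable equivalence between the products of the blocks with $\ell\ge2$.

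These products are reduced, so the restriction commutes with $\tau$ on objects. In each block, the radicals of the indecomposable projectives form one $\tau$-orbit. Hence all of them are sent to radicals of indecomposable projectives. By Lemma 2.1(2), $F_0$ sends simples to simples. ∎

### 4.3. Proof of Theorem A

By node deletion and Lemma 2.1(5), it suffices to treat connected reduced algebras.

**Part (1).** Only the "only if" direction needs proof. If $A$ is not selfinjective, use Proposition 4.2(2) and Theorem 3.1. Otherwise both algebras have the form $\mathrm{Nak}(n,\ell)$, by Lemma 4.1(1). The $\tau$-period $n$ and the number $n\ell$ of nonprojective indecomposables are preserved, so $A\cong B$.

**Part (2), (b)⇒(a).** This holds because $B$ is monomial whenever $\widehat B$ is.

**(c)⇒(b).** If the Frobenius part has radical square zero, use Proposition 4.2(1) and Theorem 3.1.

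Otherwise $A=\mathrm{Nak}(n,\ell)$ and $B$ is selfinjective. Let $\mathcal S$ be the set of indecomposables $X$ with $X'$ simple. Every nonzero stable map between members of $\mathcal S$ is invertible. Every nonprojective indecomposable has a nonzero stable map to a member of $\mathcal S$.

We claim that $\mathcal S$ contains all indecomposables of length $1$ or all those of length $\ell$. Then $F$ or $F\Omega$ preserves simples, and Theorem 3.1 applies.

Suppose that $\ell=2$. The nonprojective indecomposables form an oriented cycle in which lengths $1$ and $2$ alternate. We have $\underline{\operatorname{Hom}}(X,Y)\ne0$ exactly when $Y$ is $X$ or its successor. So $\mathcal S$ contains exactly one of any two neighbours, which proves the claim.

Suppose that $\gcd(n,\ell)=1$. By formula (2), the map $X\mapsto X'$ commutes with $\Omega$. The Nakayama functor $\tau\Omega^{-2}$ permutes the simple $B$-modules, and it acts as $\tau^{-\ell}$ on nonprojective indecomposable $A$-modules. Hence $\mathcal S$ is a nonempty union of $\tau$-orbits.

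If $X\in\mathcal S$ had length strictly between $1$ and $\ell$, consider the noninvertible map

$$X\to X/\operatorname{soc}X\cong\operatorname{rad}\tau^{-1}X\subset\tau^{-1}X.$$

A lift to the projective cover of $\tau^{-1}X$ would have image of length $\ell$, which is impossible. So this map is stably nonzero, a contradiction. The claim follows.

**(a)⇒(c).** Suppose that (c) fails. We first choose a $\nu$-stable set $\Phi$, with idempotent $e$, such that $\Gamma=eAe$ has a block of Loewy length at least three that is not a block of $A$.

If $A$ is not selfinjective, take all Frobenius vertices. Otherwise $A=\mathrm{Nak}(n,\ell)$ with $\ell>2$ and $g=\gcd(n,\ell)>1$. Take the vertices in $\mathbb Z/n$ not divisible by $g$. Then $\Gamma\cong\mathrm{Nak}(n-n/g,\ \ell-\ell/g)$ and $\ell-\ell/g\ge2$.

For $v\notin\Phi$, let $U_v\to P_v$ be a minimal right $\operatorname{add}eA$-approximation. Regard it as a complex $T_v$ in degrees $-1,0$, and form the Okuyama–Rickard type complex

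$$T=eA[1]\oplus\bigoplus_{v\notin\Phi}T_v.$$

Its summands generate the perfect complexes. The approximation property gives $\operatorname{Hom}(T,T[1])=0$. Also $\operatorname{Hom}(T,T[-1])=0$, because $H^0(T)e=0$ while the socle of $T^{-1}$ is supported on $\Phi$. So $T$ is a basic tilting complex.

Put $B=\operatorname{End}(T)$, and let $f$ be the idempotent of the summand $eA[1]$. Since $\nu(eA)\cong eA$, we have

$$fB=\operatorname{Hom}(T,eA[1])\cong D\operatorname{Hom}(eA[1],T)=D(Bf).$$

So $f$ belongs to a $\nu$-stable set of vertices.

Hu and Xi [HX1, Theorem 1.1] proved the following. Suppose that the radical tilting complexes of a derived equivalence and of its inverse lie in degrees $\le0$ and $\ge0$, respectively. Suppose also that, for each complex, the additive closure of the terms in nonzero degrees is preserved by $\nu$. Then the two algebras are stably equivalent.

Here $\operatorname{add}T^{-1}=\operatorname{add}eA$. The triangles $P_v\to T_v\to U_v[1]\to P_v[1]$ show that the complex of the inverse equivalence lies in degrees $0,1$, and that its term of degree $1$ has additive closure $\operatorname{add}fB$. So $B$ is stably equivalent to $A$.

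The algebra $B$ is connected and not semisimple, and $fBf\cong\Gamma$. Multiplying the projective $B$-module $\operatorname{Hom}(T,T_v)$ by $f$ gives

$$\operatorname{Hom}(eA[1],T_v)=\ker(U_ve\to P_ve)=\Omega_\Gamma(P_ve).$$

By Lemma 4.1(3), for some $v$ this module has a simple summand in a block of Loewy length at least three. It is then not long. By Lemma 4.1(2), $B$ is not monomial. ∎

### 4.4. Proof of Corollary B

If the quiver of $A$ has no oriented cycles, then $\widehat A$ has no Frobenius vertices, by Lemma 4.1(1).

Suppose that the relations have length at most three. The selfinjective blocks of $\widehat A$ are then of the form $\mathrm{Nak}(n,2)$. The other blocks have Frobenius parts with radical square zero, by Lemma 4.1(4). So (c) holds, and (b) gives closure for $d\le3$.

For $d\geq4$, the class contains $\mathrm{Nak}(3,3)$. This algebra violates (c), so it is stably equivalent to an algebra that is not monomial. ∎

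## 5. Proof of Theorem C

We construct a Hochschild cocycle on a whole module category that is nontrivial on the algebra, although all its values factor through projectives. We then use it to deform a larger algebra without changing the stable category.

Let $\Lambda=k[x,y]/(x^2,y^2)$, a local symmetric algebra. Its minimal bimodule resolution begins

$$0\to V\to(\Lambda^e)^3\to(\Lambda^e)^2\to\Lambda^e\to\Lambda\to0.\tag{3}$$

This sequence splits on each side. So $V$ has dimension $28$ and is free of rank $7$ on each side. Put $E=-\otimes_\Lambda V$, and let

$$\mathcal T(N_0,N_1)\subseteq\operatorname{Hom}_\Lambda(N_0,EN_1)$$

be the subspace of maps factoring through a projective module.

We use Hochschild cochains of linear categories [Mi], replacing module categories by equivalent small ones. A *2-cocycle* on $\mathrm{mod}\,\Lambda$ with values in $\mathcal T$ assigns to maps $g_1:N_0\to N_1$ and $g_2:N_1\to N_2$ an element $c(g_2,g_1)\in\mathcal T(N_0,N_2)$. The assignment is bilinear and satisfies

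$$E(g_3)\,c(g_2,g_1)+c(g_3,g_2g_1)=c(g_3g_2,g_1)+c(g_3,g_2)\,g_1.\tag{4}$$

It is *normalized* if it vanishes whenever an argument is an identity. Every cocycle is cohomologous to a normalized one.

We identify $N=\operatorname{Hom}(\Lambda,N)$ and $EN=\mathcal T(\Lambda,N)$. In particular, $c$ restricts to an ordinary Hochschild cocycle $\Lambda\times\Lambda\to V$.

### 5.1. The cocycle

**Proposition 5.1.** *There is a normalized 2-cocycle $c$ on $\mathrm{mod}\,\Lambda$ with values in $\mathcal T$ whose restriction has nonzero class in $HH^2(\Lambda,V)$.*

*Proof.* Put $K=k(t)$, $R=\Lambda\otimes_kK$ and $W=V\otimes_kK$. Consider the two-dimensional indecomposable nonprojective module

$$X=R/(x-ty)R.$$

This module is not a summand of $N\otimes_kK$ for any $N\in\mathrm{mod}\,\Lambda$. Indeed, indecomposable modules stay indecomposable over $K$, since $k$ is algebraically closed. So we would have $X\cong N\otimes_kK$ for some $N$. Then $x-ty$ annihilates $N\otimes_kK$, which forces both $x$ and $y$ to annihilate $N$. But $Xy\neq0$.

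In Steps 1 and 2 we work over $K$. We write $E=-\otimes_RW$ and $X^*=\operatorname{Hom}_R(X,R)$, and we let $\mathrm{ev}:X^*\otimes_KX\to R$ be evaluation.

**Step 1.** *There is a class $\xi\in HH^2(R,X^*\otimes_K EX)$ such that:*

- *(i) its image in $HH^2(R,W)$ under $\mathrm{ev}\otimes W$ is nonzero;*
- *(ii) its image under $1\otimes E(g)$ is zero whenever $g:X\to Y$ is not a split monomorphism.*

For a bimodule $M$, write $\widehat H^n(M)=\widehat{\operatorname{Ext}}{}^n_{R^e}(R,M)$. These groups vanish on $M\otimes_RR^e\cong\operatorname{Hom}_K(R,M)$. Indeed, by adjunction they are computed by taking left-module maps from a complete bimodule resolution of $R$ to $M$. That resolution is contractible as a complex of left modules.

Extend scalars in (3) and apply $M\otimes_R-$. The sequence stays exact. Dimension shifting, followed by Tate duality for the symmetric algebra $R^e$, gives isomorphisms natural in $M$:

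$$HH^2(R,M\otimes_RW)\cong\widehat H^{-1}(M)\cong D\,\underline{\operatorname{Hom}}_{R^e}(M,R).\tag{5}$$

Since $X^{**}\cong X$, there is also an isomorphism

$$\operatorname{Hom}_{R^e}(X^*\otimes_KY,R)\cong\operatorname{Hom}_R(Y,X),$$

natural in $Y$, which takes $\mathrm{ev}$ to $1_X$. A map factoring through a projective bimodule goes to a map factoring through a projective module. This is because the left-module maps $X^*\to R\otimes_KR$ form the free right module $X\otimes_KR$.

The residue map $\operatorname{End}_R(X)\to K$ therefore defines a linear form on $\underline{\operatorname{Hom}}_{R^e}(X^*\otimes_KX,R)$. Let $\xi$ correspond to this form under (5). The form takes the value $1$ on $\mathrm{ev}$, which gives (i). If $g$ is not a split monomorphism, then $hg$ is noninvertible for every $h:Y\to X$, which gives (ii).

**Step 2.** *Extension to $\mathrm{mod}\,R$.* Consider the contravariant functor $H=D\operatorname{Hom}(X,-)$. A minimal projective presentation $P^1\to P^0\to X\to0$ gives an exact sequence of functors

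$$0\to\operatorname{Hom}(-,\tau X)\to\operatorname{Hom}(-,\nu P^1)\to\operatorname{Hom}(-,\nu P^0)\to H\to0.\tag{6}$$

Define a bifunctor

$$L(N_0,N_1)=\operatorname{Hom}(X,N_1)\otimes_K\operatorname{Hom}(N_0,\tau X)=\operatorname{Hom}_K\bigl(H(N_1),\operatorname{Hom}(N_0,\tau X)\bigr).$$

The Hochschild complex of $\mathrm{mod}\,R$ with values in $L$ is the bar complex computing $\operatorname{Ext}^*(H,\operatorname{Hom}(-,\tau X))$. Let $\theta$ be a 2-cocycle representing (6).

The restriction $\theta|_R$ represents the value of (6) at $R$, namely

$$0\to\tau X\to\nu P^1\to\nu P^0\to H(R)\to0.$$

Both middle terms are projective. So for every module $Z$ the map

$$\operatorname{Hom}(\tau X,Z)\to\operatorname{Ext}^2_R(H(R),Z)=HH^2(R,X^*\otimes_KZ),\qquad r\mapsto(1\otimes r)[\theta|_R],$$

is surjective. Its kernel consists of the maps that extend to $\nu P^1$.

Choose $r:\tau X\to EX$ mapping to $\xi$. By (ii), $E(g)r$ factors through a projective whenever $g:X\to Y$ is not a split monomorphism. Let $c_K$ be the image of $\theta$ under the map of bifunctors

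$$L(N_0,N_1)\to\operatorname{Hom}(N_0,EN_1),\qquad g\otimes h\mapsto E(g)\,r\,h.$$

By (i), the restriction of $c_K$ has nonzero class in $HH^2(R,W)$. Every value of $c_K$ in $\operatorname{Hom}(N_0,EN_1)$ factors through a projective, provided that $X$ is not a summand of $N_1$.

**Step 3.** *Descent to $k$.* Restrict $c_K$ along the functor $N\mapsto N\otimes_kK$. No module in the image has $X$ as a summand. Hom spaces commute with scalar extension. So do their subspaces of maps factoring through projectives, since these are the maps that lift to a projective cover of the target.

We thus obtain a cocycle on $\mathrm{mod}\,\Lambda$ with values in $\mathcal T\otimes_kK$. Its class in

$$HH^2(\Lambda,V)\otimes_kK=HH^2(R,W)$$

is nonzero. Apply a $k$-linear form $K\to k$ that keeps this class nonzero, and normalize. ∎

### 5.2. The two algebras

Fix $c$ as in Proposition 5.1. Let $\Lambda_c=\Lambda\oplus V$, with multiplication

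$$(\lambda,w)(\mu,z)=\bigl(\lambda\mu,\ \lambda z+w\mu+c(\lambda,\mu)\bigr).$$

Put

$$A_c=\begin{pmatrix}\Lambda_c&\Lambda\\ V&\Lambda\end{pmatrix}.$$

Here $\Lambda_c$ acts on the off-diagonal entries through $\Lambda$. The product $\Lambda\times V\to V\subset\Lambda_c$ of off-diagonal entries is the module action, and the product $V\times\Lambda\to\Lambda$ is zero. This is the Auslander-type algebra of a square-zero ideal; compare [KL]. Define $\Lambda_0$ and $A_0$ in the same way from the zero cocycle.

Both algebras are basic of dimension $68$, with two vertices. Each corner $e_iAe_i$ maps onto $\Lambda$, whose radical has nonzero square. So both algebras are reduced. The socle of each indecomposable projective contains the seven-dimensional socle of $V_\Lambda$. So neither algebra has a nonzero projective-injective module.

**The algebras are not isomorphic.** The two corners have dimensions $32$ and $4$. After an inner automorphism, an isomorphism $A_0\to A_c$ would therefore preserve $e_1$ and $e_2$. It would restrict to an isomorphism $\Lambda_0\to\Lambda_c$ preserving the ideal $V=e_1Ae_2Ae_1$. Then $V$ would have a complementary subalgebra in $\Lambda_c$. This contradicts $[c]\neq0$ in $HH^2(\Lambda,V)$.

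### 5.3. The stable equivalence

An $A_c$-module $Y$ consists of a vector space $M=Ye_1$, a $\Lambda$-module $N=Ye_2$, linear maps $u:M\to N$ and $v:EN\to M$, and a bilinear operation $m*\lambda$ giving the action of $(\lambda,0)$. The axioms are

$$m*1=m,\qquad uv=0,\qquad u(m*\lambda)=u(m)\lambda,\qquad v(z)*\lambda=v(z\lambda),\tag{7}$$

$$(m*\lambda)*\mu=m*(\lambda\mu)+v\bigl(u(m)\otimes c(\lambda,\mu)\bigr).\tag{8}$$

An element $(0,w)\in\Lambda_c$ acts by $m\mapsto v(u(m)\otimes w)$.

A morphism $Y\to Y_1$ is a pair $(f,g)$ in which $g$ is $\Lambda$-linear, $f$ commutes with $*$, and

$$u_1f=gu,\qquad fv=v_1E(g).\tag{9}$$

The same description with $c=0$ applies to $A_0$, where we write the operation as $m\lambda$. In all formulas below, $n=u(m)$.

**Objects.** Given an $A_0$-module $Y$, keep $M,N,u,v$ and put

$$m*\lambda=m\lambda+v\,c(n,\lambda).$$

This change does not affect (7). Using $uv=0$ and (4) for the triple $(n,\lambda,\mu)$, we get

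$$\begin{aligned}(m*\lambda)*\mu&=(m\lambda)\mu+v\bigl(c(n,\lambda)\mu+c(n\lambda,\mu)\bigr)\\&=(m\lambda)\mu+v\,c(n,\lambda\mu)+v\bigl(n\otimes c(\lambda,\mu)\bigr).\end{aligned}$$

So (8) is equivalent to $(m\lambda)\mu=m(\lambda\mu)$. We obtain a bijection $Y\mapsto Y^\sharp$ from $A_0$-modules to $A_c$-modules. Directly from the definitions, $(e_iA_0)^\sharp=e_iA_c$ for $i=1,2$.

**Morphisms.** For $h=(f,g):Y\to Y_1$, put $h^\sharp=(f^\sharp,g)$, where

$$f^\sharp(m)=f(m)+v_1c(g,n).$$

This change does not affect (9). Moreover,

$$\begin{aligned}f^\sharp(m*\lambda)&=f(m\lambda)+v_1\bigl(E(g)c(n,\lambda)+c(g,n\lambda)\bigr),\\ f^\sharp(m)*\lambda&=f(m)\lambda+v_1\bigl(c(g,n)\lambda+c(gn,\lambda)\bigr).\end{aligned}$$

The last terms agree, by (4) for $(g,n,\lambda)$. Hence $h\mapsto h^\sharp$ is a linear bijection

$$\operatorname{Hom}_{A_0}(Y,Y_1)\to\operatorname{Hom}_{A_c}(Y^\sharp,Y_1^\sharp).$$

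It preserves identities because $c$ is normalized.

**Composition.** Let $h_1=(f_1,g_1):Y\to Y_1$ and $h_2=(f_2,g_2):Y_1\to Y_2$. Then

$$f_2^\sharp f_1^\sharp(m)-(f_2f_1)^\sharp(m)=v_2\bigl(E(g_2)c(g_1,n)+c(g_2,g_1n)-c(g_2g_1,n)\bigr).$$

By (4) for $(g_2,g_1,n)$, this says that

$$h_2^\sharp h_1^\sharp-(h_2h_1)^\sharp=\bigl(v_2\,c(g_2,g_1)\,u,\ 0\bigr).\tag{10}$$

In either module category, put

$$\mathcal J(Y,Y_1)=\{(v_1su,0)\mid s\in\mathcal T(N,N_1)\}.$$

These pairs are morphisms by (7), and they form an ideal by (9). The map $\sharp$ fixes each of them. By (10), it therefore induces an isomorphism of $k$-linear categories

$$(\mathrm{mod}\,A_0)/\mathcal J\ \cong\ (\mathrm{mod}\,A_c)/\mathcal J.\tag{11}$$

Every morphism in $\mathcal J$ factors through a projective module. To see this, choose a surjection $p:\Lambda^d\to N_1$. The map $E(p)$ is surjective and $s$ factors through a projective, so $s=E(p)\tilde s$ for some $\tilde s:N\to V^d$. Over either algebra, the projective module $(e_2A)^d$ is given by the data $(V^d,\Lambda^d,0,\mathrm{id})$. The morphism $(v_1su,0)$ is the composite

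$$Y\xrightarrow{\ (\tilde su,\,0)\ }(e_2A)^d\xrightarrow{\ (v_1E(p),\,p)\ }Y_1.$$

So each stable category is the quotient of the corresponding side of (11) by the ideal generated by the identities of $e_1A$ and $e_2A$. These objects correspond under $\sharp$. Therefore

$$\underline{\mathrm{mod}}\,A_0\simeq\underline{\mathrm{mod}}\,A_c.$$

Finally, every stable equivalence between $A_0$ and $A_c$ preserves simples, by Lemma 2.1(3). Between algebras without semisimple blocks, a stable equivalence of Morita type that preserves simples lifts to a Morita equivalence; see [Liu] and [HX2, Proposition 3.3]. Since $A_0$ and $A_c$ are basic and not isomorphic, there is no stable equivalence of Morita type between them. ∎
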